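\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,xcolor}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}
\newenvironment{Dem}[1][]{\par\smallskip\noindent\textsf{\textbf{Proof#1 --}} }{\hfill$\rhd$\par\medskip}
\newcommand{\heading}[1]{\par\bigskip\hfill\textcolor{gray}{\textsf{\textbf{#1}}}\par\nopagebreak\medskip}
\newcommand{\Brac}[1]{[\![#1]\!]}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\tr}{\mathsf t}
\newcommand{\st}{\mathsf s}
\newcommand{\wK}{\widetilde K}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\sffamily Paracontrolled calculus and the density\\[1mm] of canonical models}

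\bigskip
\begin{minipage}{0.8\textwidth}\small
\textbf{\textsf{Abstract.}} We determine the closure of the renormalised canonical models of the heat equation with multiplicative noise, in the whole subcritical regime and in every positive space dimension. In contrast with rough paths, no algebraic relation survives in the limit: every admissible model can be approximated.
\end{minipage}
\end{center}

\section{Introduction}

The theory of rough paths comes with two notions of a geometric signal. One can take limits of iterated integrals of smooth paths, or one can take all families of iterated integrals that satisfy the shuffle identities. Friz and Victoir \cite{FV} deduced from the Chow--Rashevskii theorem that the two notions agree, up to an arbitrarily small loss of regularity. In Hairer's theory of regularity structures \cite{Hai}, the role of a rough path is played by an admissible model. A smooth noise has a canonical model, which one modifies by finitely many constants \cite{BHZ}, and the models used in applications are limits of these renormalised canonical models. \emph{Which admissible models are such limits?}

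The question is tied to support theorems. Chouk and Friz \cite{CF}, for the two-dimensional parabolic Anderson model, and Hairer and Sch\"onbauer \cite{HS}, for a large class of equations, expressed supports as closures of families of renormalised smooth objects. To our knowledge, no intrinsic description of such a closure is available for singular PDEs whose expansions have arbitrary order. Smooth models are known to be dense \cite{ST,BH2}, but this is a different statement. A smooth model carries a free function for each tree of negative homogeneity, whereas a renormalised canonical model only carries a noise and finitely many numbers.

We answer the question for the equation
\begin{equation}\label{EqSHE}
(\partial_t-\Delta)u=\sum_{i=1}^m f_i(u)\,\xi_i,\qquad (t,x)\in\R\times\R^d,
\end{equation}
with periodic space-time noises $\xi_i$ of parabolic regularity $\alpha-2$. This equation is subcritical for every $\alpha>0$, and it is a rough differential equation when $d=0$.

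Our starting point is an idea of Bailleul and Hoshino \cite{BH1}. Once a sum of paraproducts has been subtracted from the distribution attached to a tree $\tau$, what remains is a \emph{bracket} $\Brac\tau$ of regularity $|\tau|$. The brackets can be prescribed freely, so they give linear coordinates on the nonlinear space $\M^\alpha$ of admissible models. In the statement below, $\B^\circ$ is the finite set of trees of negative homogeneity with no polynomial at the root, and $\C^\gamma_0$ is the closure of the smooth functions in the H\"older space $\C^\gamma$. Definitions are given in Sections \ref{SecBasics} and \ref{SecCoordinates}.

\begin{thm}\label{ThmMain1}
Let $d,m\ge1$ and $\alpha\in(0,1)$, with $2/\alpha\notin\mathbb N$.
\begin{enumerate}
\item The brackets map the closure in $\M^\alpha$ of the renormalised canonical models homeomorphically onto the whole product $\prod_{\tau\in\B^\circ}\C_0^{|\tau|}$.
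\item Every model in $\M^\alpha$ is the limit in $\M^{\alpha'}$, for all $\alpha'<\alpha$ close to $\alpha$, of a sequence of renormalised canonical models that is bounded in $\M^\alpha$.
\end{enumerate}
\end{thm}

The shuffle identities thus have no counterpart when $d\geq1$. The constants cannot all be dropped, but we only need them on trees with an even number of noises and no polynomial. Theorem \ref{ThmMain1} also shows that a closed set of models, such as the support of a random model, contains the closure of all smooth models as soon as it contains the renormalised canonical ones.

The brackets reduce Theorem \ref{ThmMain1} to a statement about the smooth models $Z(c)$, in which each tree $\tau$ has a counterterm $c_\tau(t,x)$ that depends on the point.

\begin{thm}\label{ThmMain2}
Under the same assumptions, for any smooth periodic functions $(c_\tau)_{\tau\in\B^\circ}$, the model $Z(c)$ is a limit in $\M^\alpha$ of renormalised canonical models.
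\end{thm}

We produce the functions $c_\tau$ from fast oscillations of the noise, one family of trees at a time. Each family has a critical amplitude. At that amplitude the oscillation has a finite effect on the family, and a divergent effect only on families that have already been treated. The brackets are used a second time to prove that the models converge.

Several ingredients come from elsewhere. The use of oscillating inputs, and the successive enlargement of the set of available directions, are classical in control theory \cite{Liu,JK}. Oscillating noises generate constant counterterms in \cite{CF,HS}, and \cite{HS} identifies linear relations between the kernels of trees as the obstruction to doing so. The formula for $Z(c)$ is Bruned's recursive renormalisation \cite{Bru}, with variable coefficients as in \cite{BB}. Identity \eqref{EqRG} is the decomposition behind Polchinski's flow, used for singular PDEs by Duch \cite{Duch}. We do not treat time-independent noises or nonlinearities involving $\nabla u$, for which integration by parts creates relations between trees.

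Apart from the Schauder estimates recalled in Section \ref{SecBasics}, the proofs are self-contained. Section \ref{SecCoordinates} proves the version of the parametrization of \cite{BH1} that we need, and derives Theorem \ref{ThmMain1} from Theorem \ref{ThmMain2}. The latter is proved in Section \ref{SecOscillations}. Appendix \ref{AppPara} collects facts on paraproducts, and Appendix \ref{AppIndep} contains the only argument that uses $d\geq 1$.

\medskip
\noindent\textsf{\textbf{Notations --}} \emph{For $z=(t,x)$, set $|z|=|t|^{1/2}+|x|$ and $\lambda\cdot z=(\lambda^2t,\lambda x)$. The same notations apply to frequencies $q=(\omega,p)$, and we set $e_q(z)=e^{i(\omega t+p\cdot x)}$ and $L(q)=i\omega+|p|^2$. Time counts twice in the length of a multi-index, and $\partial_j$ is a space derivative. Periodic means $(2\pi\Z)^{1+d}$-periodic. We write $w(z)=(1+|z|)^N$, where $N$ may change from line to line.}

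\section{Basics on models}\label{SecBasics}

Iterating \eqref{EqSHE} produces rooted trees, with a noise at each vertex and a heat kernel on each edge. The Taylor expansion of $f_i(u)$ adds polynomials at the vertices. It is convenient to allow arbitrary functions in place of these polynomials, and to see a tree as a multilinear operation.

As usual, $K$ is a compactly supported real kernel that is smooth away from $0$, equals the heat kernel near $0$, and annihilates polynomials of degree at most $2$. We also write $K$ for convolution with it. Then $L\widehat K-1$ is a Schwartz function.

\heading{Trees and operations}

A \emph{tree} $\tr$ is a finite rooted tree whose vertices carry labels in $\{1,\dots,m\}$, considered up to isomorphism. It has $n(\tr)$ vertices, and we only consider trees with $n(\tr)\alpha<2$. The trees with one vertex are denoted by $\Xi_i$. A decorated tree $\tau=(\tr,k)$ has a multi-index $k_v$ at each vertex, and homogeneity
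$$|\tau|=n(\tau)\alpha-2+\kappa(\tau),\qquad n(\tau):=n(\tr),\quad \kappa(\tau):=\sum_v|k_v|.$$
Let $\B$ be the set of decorated trees with $|\tau|<0$. An element of $\B$ is either \emph{plain}, with $\kappa=0$, or \emph{marked}, with a single factor $x_j$ at one vertex $v$. In the latter case we write $\tau=\tr^{v,j}$. Let $\B^\circ\subset\B$ consist of the elements whose root is not marked. We order $\B$ by the number of vertices, with plain trees before marked trees of the same size, and say accordingly that $\sigma$ \emph{precedes} $\tau$.

A \emph{subtree} $\st$ of $\tr$ is a connected set of vertices containing the root. Its \emph{branches} $b$ are the components of its complement, with the induced decorations. An \emph{operation} $A_\st[\psi]$ is a multilinear map with one input $\psi_v$ for each vertex of $\st$. Given functions $\phi_b$ indexed by the branches, we write $A_\st[\psi;\phi_b]$ for the value of $A_\st$ on the inputs
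$$\psi_v\prod_{b\text{ attached to }v}\phi_b .$$

\begin{lem}\label{LemSplit}
Let $(C_\st)$ be operations and $H$ a linear operator. Define recursively
\begin{equation}\label{EqRec}
A_\tr[\psi]=\sum_{\st}C_\st\big[\psi;HA_b[\psi]\big].
\end{equation}
Fix $\tr$, inputs $\psi$, and a function $\phi_b$ for every possible branch $b$ of $\tr$. Set $B_\tr=\sum_\st A_\st[\psi;\phi_b]$, and define $B_b$ likewise. Then
$$B_\tr=\sum_\st C_\st\big[\psi;HB_b+\phi_b\big].$$
\end{lem}

\begin{Dem}
Inserting \eqref{EqRec} in $B_\tr$ gives a sum over pairs of subtrees $\st'\subset\st$. For fixed $\st'$, choosing $\st$ amounts to choosing, independently for each branch $b$ of $\st'$, either the empty set or a subtree of $b$. The first choice gives the factor $\phi_b$, and the others add up to $HB_b$.
\end{Dem}

\heading{Models}

Let $\Pi$ assign a tempered distribution to each element of $\B$. It defines operations $\Pi_\st$ on polynomial inputs by multilinearity. For $\tau=(\tr,k)$, the recentred distributions are defined recursively by
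\begin{equation}\label{EqRecentre}
\Pi_z\tau=\sum_\st\Pi_\st\big[(\cdot-z)^k;-J_zb\big],\qquad
J_zb=\sum_{|l|<|b|+2}\frac{(\cdot-z)^l}{l!}\,(\partial^lK\Pi_zb)(z).
\end{equation}
Expanding the polynomials gives
\begin{equation}\label{EqF}
\Pi_z\tau=\sum_\sigma F_z^{\tau\sigma}\,\Pi\sigma .
\end{equation}
Here $F^{\tau\tau}_z=1$, the other $\sigma$ belong to $\B$ and precede $\tau$, and the $F_z^{\tau\sigma}$ are universal polynomials in $z$ and in the numbers $(\partial^lK\Pi_zb)(z)$.

\begin{defn}
The map $\Pi$ is an \textbf{admissible model} if $\Pi(\tr^{{\rm root},j})=x_j\Pi\tr$, if $(\Pi_{z+h}\tau)(\cdot+h)=\Pi_z\tau$ for every period $h$, and if
\begin{equation}\label{EqModel}
\max_{\tau\in\B}\ \sup_{z,\,\varphi,\,0<\ell\le1}\ \ell^{-|\tau|}\big|\langle\Pi_z\tau,\varphi_z^\ell\rangle\big|<\infty .
\end{equation}
Here $\varphi_z^\ell=\ell^{-d-2}\varphi(\ell^{-1}\cdot(\cdot-z))$, and $\varphi$ is supported in the unit ball, with derivatives up to order $4$ bounded by $1$. We denote by $\M^\alpha$ the space of admissible models, with the distance obtained by putting $\Pi_z\tau-\Pi'_z\tau$ in \eqref{EqModel}.
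\end{defn}

These are the restrictions to $\B$ of the periodic admissible models of \cite{Hai,BHZ}. The rest of such a model is a continuous function of its restriction \cite[Proposition 3.31 and Theorem 5.14]{Hai}. The definition also makes sense on any initial segment of $\B$.

We use the following form of Hairer's extension theorem \cite[Theorem 5.14 and its proof]{Hai}. Assume that $\Pi$ is a model on the trees preceding $\tau$, and let $\Pi\tau$ be arbitrary.
\begin{itemize}
\item[\textsf{(S1)}] One has
$$\Pi_y\tau=\Pi_z\tau+\sum_\sigma{\sf g}^{\tau\sigma}_{zy}\,\Pi_z\sigma,\qquad
|{\sf g}^{\tau\sigma}_{zy}|\lesssim|y-z|^{|\tau|-|\sigma|}\,w(y-z),$$
where $\sigma$ precedes $\tau$ and $|\sigma|<|\tau|$. The coefficients are unchanged when the same period is added to $y$ and $z$.
\item[\textsf{(S2)}] For each branch $b$ of $\tau$, the numbers $(\partial^lK\Pi_zb)(z)$ in \eqref{EqRecentre} are bounded and periodic in $z$, and
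$$\big|K\Pi_zb-J_zb\big|(y)\lesssim|y-z|^{|b|+2}\,w(y-z).$$
\end{itemize}
These quantities depend only on the model on the trees preceding $\tau$, and the dependence is Lipschitz on bounded sets for the indicated bounds.

\heading{Smooth models}

Let $c=(c_\tau)_{\tau\in\B^\circ}$ be smooth real periodic functions, and set $c_\tau=0$ for all other $\tau$. Define
$$C^c_\tr[\psi]=c_\tr\prod_v\psi_v+\sum_{v,j}c_{\tr^{v,j}}\,\partial_j\psi_v\prod_{v'\ne v}\psi_{v'} .$$
Let $\Pi^c_\tr$ be given by \eqref{EqRec} with $C=C^c$ and $H=K$, and let $\Pi^c\tau$ be its value on the monomials $z^{k_v}$. The input at the root is never differentiated. Lemma \ref{LemSplit} with $\phi_b=-J_zb$ gives
\begin{equation}\label{EqSmoothRecentre}
\Pi^c_z\tau=\sum_\st C^c_\st\big[(\cdot-z)^k;\,K\Pi^c_zb-J_zb\big].
\end{equation}
By induction, $\Pi^c_z\tau$ is a smooth function that has the required periodicity and is bounded by a multiple of $w(\cdot-z)$. Since $|\tau|<0$, we obtain a model $Z(c)\in\M^\alpha$. It depends continuously on $c$ for the $C^\infty$ topology.

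\begin{defn}
The model $Z(c)$ is a \textbf{renormalised canonical model} if the functions $c_{\Xi_i}=\xi_i$ are arbitrary, $c_\tau$ is constant for plain trees with an even number of vertices, and all other $c_\tau$ vanish.
\end{defn}

This is the canonical lift of $\xi$, renormalised as in \cite{BHZ} by a character supported on plain trees of even size.

\medskip
\noindent\textsf{\textbf{Remark --}} Theorem \ref{ThmMain2} fails without the constants. Let $\tr$ have two vertices, both labelled $1$. For a canonical lift, the mean of $\Pi\tr$ is $\sum_q|\widehat\xi_1(q)|^2\,{\rm Re}\,\widehat K(q)$, and the negative part of ${\rm Re}\,\widehat K$ decays rapidly. So this mean cannot tend to $-1$ while $\xi\to0$ in $\C^{\alpha-2}$.

\section{Paracontrolled coordinates on the space of models}\label{SecCoordinates}

\subsection{Brackets}

The Littlewood--Paley operators $S_j,\Delta_j$, the kernel $P_j$ of $S_j$ and the paraproduct $\sf P$ are defined in Appendix \ref{AppPara}. For $\tau\in\B^\circ$, set
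\begin{equation}\label{EqBracket}
\Brac\tau=\sum_{j\ge0}u^\tau_j,\qquad u_j^\tau(z')=\int P_{j-3}(z'-y)\,(\Delta_j\Pi_y\tau)(z')\,dy .
\end{equation}
This is the two-parameter paraproduct of \cite{GIP,BH1}, applied to the family $(\Pi_y\tau)_y$. The next result is a parabolic and periodic form of \cite[Theorem 2]{BH1} that respects multiplication by polynomials.

\begin{prop}\label{PropParam}
The map $\Pi\mapsto(\Brac\tau)_{\tau\in\B^\circ}$ is a bijection from $\M^\alpha$ onto $\prod_{\tau\in\B^\circ}\C^{|\tau|}$. This map and its inverse are Lipschitz on bounded sets. The same holds on every initial segment of $\B$.
\end{prop}

\begin{Dem}
We add one tree $\tau$ at a time. If $\tau=\tr^{{\rm root},j}$, then $\Pi_z\tau$ is the product of $\Pi_z\tr$ by the $j$-th space coordinate of $\cdot-z$. There is nothing to choose, and \eqref{EqModel} follows from the bound for $\tr$.

Let $\tau\in\B^\circ$. Inserting \textsf{(S1)} in \eqref{EqBracket} gives, for every $z$,
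\begin{equation}\label{EqBlock}
u_j^\tau=\Delta_j\Pi_z\tau+\sum_\sigma\big(S_{j-3}\,{\sf g}^{\tau\sigma}_{z\,\cdot}\big)\,\Delta_j\Pi_z\sigma .
\end{equation}
Hence $u_j^\tau$ has the spectrum \eqref{EqSpectrum}, and
\begin{equation}\label{EqPara}
\Pi_z\tau=\Brac\tau-\sum_\sigma{\sf P}_{{\sf g}^{\tau\sigma}_{z\,\cdot}}\Pi_z\sigma .
\end{equation}
By \textsf{(S1)} and \eqref{EqLPModel}, the sum in \eqref{EqBlock} is bounded at $z'$ by a multiple of
\begin{equation}\label{EqWeighted}
2^{-j|\tau|}\big(1+2^j|z'-z|\big)^{|\tau|+2}\,w(z'-z).
\end{equation}
If $\Pi$ is a model up to and including $\tau$, we take $z=z'$ and find $\|u_j^\tau\|_\infty\lesssim2^{-j|\tau|}$. Since $u_j^\tau$ is periodic, $\Brac\tau\in\C^{|\tau|}$.

Conversely, let a model be given on the trees preceding $\tau$. Adding a distribution to $\Pi\tau$ adds it to every $\Pi_z\tau$, hence to $\Brac\tau$. So exactly one choice of $\Pi\tau$ gives a prescribed bracket in $\C^{|\tau|}$. Formula \eqref{EqPara} shows that $\Pi_z\tau$ then has the required periodicity. Together with \eqref{EqWeighted} and Lemma \ref{LemSum}, it also gives \eqref{EqModel}.

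All these estimates are linear in each of $\Brac\tau$, ${\sf g}^{\tau\sigma}$ and $\Pi_z\sigma$. They therefore apply to differences, which gives the Lipschitz bounds.
\end{Dem}

\subsection{Models with smooth brackets}

\begin{prop}\label{PropSmooth}
The models $Z(c)$ are exactly the models whose brackets are smooth.
\end{prop}

\begin{Dem}
For $Z(c)$, one has $|\Delta_j\Pi^c\sigma|\lesssim2^{-jR}w$ for every $R$. By \eqref{EqF} and periodicity, $\|u_j^\tau\|_\infty\lesssim2^{-jR}$, so the brackets are smooth. By \eqref{EqSmoothRecentre}, the difference $\Pi^c_z\tau-c_\tau$ involves only the $c_\sigma$ with $\sigma$ preceding $\tau$. The same is then true of $\Brac\tau-c_\tau$. We can thus choose the $c_\tau$ successively so as to obtain any smooth brackets, and Proposition \ref{PropParam} concludes.
\end{Dem}

\begin{Dem}[ of Theorem \ref{ThmMain1} from Theorem \ref{ThmMain2}]
By Theorem \ref{ThmMain2}, the renormalised canonical models have the same closure as the set of all $Z(c)$. Propositions \ref{PropParam} and \ref{PropSmooth} give (1).

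For $\alpha'<\alpha$ close to $\alpha$, the set $\B$, the recentring and the brackets do not change. Given a model in $\M^\alpha$, consider the models with brackets $S_j\Brac\tau$. By Proposition \ref{PropParam}, they are bounded in $\M^\alpha$ and converge to the given model in $\M^{\alpha'}$. Each of them lies within distance $1/j$ in $\M^\alpha$ of a renormalised canonical model. This proves (2).
\end{Dem}

\section{Counterterms from oscillating noises}\label{SecOscillations}

\subsection{Ordering the counterterms}

Call $(n(\tau),\kappa(\tau))$ the \emph{type} of $\tau\in\B^\circ$. We order the types by decreasing value of $(2-\kappa)/n$, with the plain type first when two values agree. The first two types are $(1,0)$ and $(2,0)$.

Fix a type $(n_*,\kappa_*)$ with $n_*\ge2$. Trees of this type are called \emph{current}, trees of earlier types \emph{lower}, and trees of later types \emph{higher}. Set
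$$\beta=\frac{2-\kappa_*}{n_*}\in(\alpha,1],\qquad \deg\tau=2-\kappa(\tau)-n(\tau)\beta .$$
The degree is nonnegative on lower trees, zero on current trees, and nonpositive on higher trees. A higher tree has degree zero only if it is marked and $\kappa_*=0$.

A \emph{profile} is an $\R^m$-valued trigonometric polynomial $\eta$ with zero mean, which we require to be even in $x$ if $\kappa_*=0$. In Section \ref{SubEffective} we associate to $\eta$ a real vector $\av\eta$ indexed by the current trees. We identify it with a family that vanishes on the other trees. It has the following two properties.

\begin{prop}\label{PropAverage}
Let $\bar c$ be a family of real trigonometric polynomials that vanishes on the higher marked trees. Let $a$ be a real trigonometric polynomial and $\eta$ a profile. There are families $c^\lambda$ of real trigonometric polynomials, equal to $\bar c$ on all current and higher trees, such that
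$$Z(c^\lambda)\longrightarrow Z\big(\bar c+a^{n_*}\av\eta\big)\quad\text{in }\M^\alpha,$$
as the integer $\lambda$ tends to infinity.
\end{prop}

\begin{prop}\label{PropSpan}
The vectors $\av\eta$ span the space of all real vectors indexed by the current trees. Replacing $\eta$ by $-\eta$ multiplies $\av\eta$ by $(-1)^{n_*}$, and replacing it by $\eta(t,-x)$ multiplies $\av\eta$ by $(-1)^{\kappa_*}$.
\end{prop}

\begin{Dem}[ of Theorem \ref{ThmMain2}]
Let $\mathcal S$ be the closure of the renormalised canonical models. Let $W$ be the space of families of real trigonometric polynomials that are arbitrary on the lower trees, constant on the other plain trees of even size, and zero on the remaining trees. We show by induction on the current type that $Z(W)\subset\mathcal S$. For the type $(2,0)$, this holds by definition.

Assume that it holds for the current type. Let $\mathcal A$ be the set of families $h$ of real trigonometric polynomials, supported on the current trees, such that $Z(h+W)\subset\mathcal S$. Then $0\in\mathcal A$. If $h\in\mathcal A$ and $\bar c\in h+W$, the families $c^\lambda$ of Proposition \ref{PropAverage} belong to $h+W$. So $\mathcal A$ is stable under the addition of any $a^{n_*}\av\eta$.

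It is also stable under the addition of $-M\av\eta$, for any constant $M>0$. If the current trees are plain and of even size, this is because constants belong to $W$. Otherwise it follows from the sign rules in Proposition \ref{PropSpan}.

Choose profiles $\eta^r$ such that the $\av{\eta^r}$ form a basis, and let $h=\sum_rh_r\av{\eta^r}$ with real trigonometric polynomials $h_r$. For $M$ large, each $h_r+M$ is positive, so it is a $C^\infty$ limit of functions $a^{n_*}$. Thus $h$ is a $C^\infty$ limit of elements of $\mathcal A$. Since $c\mapsto Z(c)$ is continuous, $h\in\mathcal A$. This proves the claim for the next type.

After the last type, $\mathcal S$ contains $Z(c)$ for every family of real trigonometric polynomials, and by continuity for every smooth family.
\end{Dem}

\subsection{Effective vertices}\label{SubEffective}

A \emph{two-scale function} is a family
$$U=\sum_{q\in Q}e_{\lambda\cdot q}\,U_q ,$$
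where $Q\subset\Z^{1+d}$ is finite and the $U_q$ lie in a finite-dimensional space of sums of products of polynomials and trigonometric polynomials. The $U_q$ may depend on $\lambda$, but this space and $Q$ do not. The notations $U=O(\lambda^s)$ and $U=o(1)$ refer to all the $U_q$. We call $U_0$ the \emph{slow part} of $U$, and say that $U$ is \emph{slow} if $U=U_0$.

Let $\wK=K({\rm Id}-S_j)$, where $2^j$ is of order $\lambda^{1/2}$. For $\lambda$ large, $\wK U=K(U-U_0)$. On the frequencies of $U-U_0$, the commutator $\wK_j=[\wK,x_j]$ has symbol $-i\partial_{p_j}\widehat K$. One has $|\partial^l\widehat K(q)|\lesssim|q|^{-2-|l|}$ for large $q$. So if $U=O(\lambda^s)$ and $\phi=O(1)$ is slow, Taylor's formula gives $\wK U=O(\lambda^{s-2})$, $\wK_jU=O(\lambda^{s-3})$, and
\begin{equation}\label{EqTaylor}
\wK(U\phi)=(\wK U)\,\phi+\sum_j(\wK_jU)\,\partial_j\phi+O(\lambda^{s-4}).
\end{equation}

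Let $\Gamma_\tr$ be the operations defined by \eqref{EqRec} with $C=C^{c^\lambda}$ and $H=\wK$, where $c^\lambda$ is chosen below. Unfolding the recursion writes $\Gamma_\tr$ as a sum over the partitions of $\tr$ into connected \emph{blocks}. Each block $\st$ carries $C_\st$, and each edge between two blocks carries $\wK$. Set
$$\gamma_\tr=\Gamma_\tr[1],\qquad\gamma_{\tr^{v,j}}=\Gamma_\tr[x_j\text{ at }v,\ 1\text{ elsewhere}]-x_j\Gamma_\tr[1].$$
These functions are real and periodic, and $\gamma_{\tr^{v,j}}=0$ if $v$ is the root. We count the other marked trees that are not in $\B$ as higher trees; their degree is negative. One has $\gamma_\tau=c^\lambda_\tau+\gamma'_\tau$, where $\gamma'_\tau$ comes from the partitions with at least two blocks and involves only smaller trees. We may thus define $c^\lambda$ recursively by
\begin{equation}\label{EqChoice}
\begin{aligned}
c^\lambda_{\Xi_i}&=\bar c_{\Xi_i}+\lambda^{2-\beta}a(z)\,\eta_i(\lambda\cdot z),\\
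c^\lambda_\tau&=\bar c_\tau-(\gamma'_\tau)_0&&\text{for the other lower trees},\\
c^\lambda_\tau&=\bar c_\tau&&\text{for current and higher trees}.
\end{aligned}
\end{equation}

Now run the same recursion with $\lambda=1$, $a=1$ and $\bar c=0$. Replace $\wK$ and $\wK_j$ by the multipliers ${\bf 1}_{q\ne0}/L(q)$ and ${\bf 1}_{q\neq0}\,2ip_j/L(q)^2$, and replace slow parts by means. Let $\gamma^*_\tau$ be the trigonometric polynomial obtained in place of $\gamma'_\tau$. For a current tree $\tau$, we define $\av\eta_\tau$ as the mean of $\gamma^*_\tau$.

By induction, $\gamma_\tau^*$ is a homogeneous polynomial of degree $n(\tau)$ in $\eta$. Reflecting $\eta$ in $x$ reflects $\gamma^*_\tau$ and multiplies it by $(-1)^{\kappa(\tau)}$. This proves the sign rules in Proposition \ref{PropSpan}. The spanning property is proved in Appendix \ref{AppIndep}.

\begin{lem}\label{LemEffective}
Set $c^\infty=\bar c+a^{n_*}\av\eta$.
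\begin{enumerate}
\item[\textsf{(a)}] One has $c^\lambda_\tau=O(\lambda^{\deg\tau})$, except for plain trees with $n(\tau)\beta>2$, for which $c^\lambda_\tau=O(1)$.
\item[\textsf{(b)}] For slow inputs $\psi=O(1)$, one has $(\Gamma_\tr[\psi])_0=C^{c^\infty}_\tr[\psi]+o(1)$.
\end{enumerate}
\end{lem}

\begin{Dem}
\textsf{\textbf{(i)}} \emph{Power counting.} Say that an operation has \emph{order} $s$ if, for slow inputs $\psi=O(1)$, it has the form
\begin{equation}\label{EqOrder}
\gamma\prod_v\psi_v+\sum_{v,j}\gamma_{v,j}\,\partial_j\psi_v\prod_{v'\ne v}\psi_{v'}+O(\lambda^{s-2}),
\end{equation}
with two-scale coefficients $\gamma=O(\lambda^s)$ and $\gamma_{v,j}=O(\lambda^{s-1})$ independent of $\psi$. These coefficients can be taken to be those obtained by testing on $1$ and $x_j$, as above. Orders add under products. A derivative $\partial_j$ raises the order by $1$, and $\wK$ lowers it by $2$, by \eqref{EqTaylor}.

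Assume that \textsf{(a)} holds for trees smaller than $\tr$. A proper block $\st$ then raises the order by $2-\min(n(\st)\beta,2)$. Indeed, its marked terms are present only if $n(\st)\beta\le1$, and they consist of a coefficient $O(\lambda^{1-n(\st)\beta})$ and one derivative. A partition with at least two blocks thus has order
$$2-\sum_{\text{blocks }\st}\min\big(n(\st)\beta,2\big).$$
If $n(\tr)\beta>2$, this order is negative, so the contribution of these partitions is $o(1)$. If $n(\tr)\beta\le2$, it equals $2-n(\tr)\beta$. In that case $\gamma'_\tau=O(\lambda^{\deg\tau})$ for $\tau=\tr$ and $\tau=\tr^{v,j}$, and the remainder in \eqref{EqOrder} is $o(1)$. With \eqref{EqChoice} and the assumption on $\bar c$, this proves \textsf{(a)} by induction.

\smallskip
\textsf{\textbf{(ii)}} \emph{Leading terms.} We claim that if $2\le n(\tau)\le n_*$ and $\deg\tau\ge0$, then
\begin{equation}\label{EqLeading}
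\gamma'_\tau=\lambda^{\deg\tau}\Big(a^{n(\tau)}\,\gamma^*_\tau(\lambda\cdot z)+o(1)\Big).
\end{equation}
Let $c^\lambda_\sigma$ be a coefficient of a proper block, so that $n(\sigma)<n_*$. If $\deg\sigma\le0$, then $\sigma$ is a higher marked tree, and the coefficient vanishes. Otherwise $\sigma$ is lower and $\bar c_\sigma=o(\lambda^{\deg\sigma})$. Its leading term is then given by \eqref{EqChoice} and, inductively, by \eqref{EqLeading}.

A derivative falling on a slow coefficient loses a power of $\lambda$. So does the error in replacing $\widehat K$ and $\partial_{p_j}\widehat K$, near $\lambda\cdot q$, by the values of $1/L$ and $\partial_{p_j}(1/L)$ at $\lambda\cdot q$. What remains is the recursion defining $\gamma_\tau^*$, with one factor $a$ for each vertex. This proves \eqref{EqLeading}.

\smallskip
\textsf{\textbf{(iii)}} By \textsf{\textbf{(i)}}, statement \textsf{(b)} reduces to $(\gamma_\tau)_0\to c^\infty_\tau$ for every $\tau$. For lower trees, $(\gamma_\tau)_0=\bar c_\tau$ by \eqref{EqChoice}. For current trees, it is \eqref{EqLeading}. For higher trees of negative degree, $\gamma'_\tau=o(1)$. A higher tree of degree zero is marked and has $n_*/2$ vertices, and $\eta$ is then even in $x$. So $\gamma^*_\tau$ has zero mean, and \eqref{EqLeading} applies again.
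\end{Dem}

\subsection{Convergence of the models}

\begin{Dem}[ of Proposition \ref{PropAverage}]
Write $\Pi^\lambda$ and $\Pi^\infty$ for the models $Z(c^\lambda)$ and $Z(c^\infty)$.

\smallskip
\textsf{\textbf{(i)}} \emph{Slow parts.} Fix polynomial inputs $\psi$. Apply Lemma \ref{LemSplit} with $H=\wK$ and $\phi_b=(K-\wK)\Pi^\lambda_b[\psi]$. The functions $B_\tr$ then satisfy, inductively, the recursion that defines $\Pi^\lambda_\tr[\psi]$. Hence
\begin{equation}\label{EqRG}
\Pi^\lambda_\tr[\psi]=\sum_\st\Gamma_\st\Big[\psi;\,K\big(\Pi^\lambda_b[\psi]\big)_0\Big].
\end{equation}
All the inputs on the right are slow. Taking slow parts and using Lemma \ref{LemEffective}\,\textsf{(b)}, we get by induction
\begin{equation}\label{EqSlow}
(\Pi^\lambda\sigma)_0=\Pi^\infty\sigma+o(1)\qquad\text{for all }\sigma\in\B .
\end{equation}

We now prove that the brackets converge, by induction along $\B^\circ$. Fix $\tau\in\B^\circ$, and assume convergence for the trees preceding it. By Proposition \ref{PropParam}, the models converge on these trees. So \textsf{(S2)} holds uniformly in $\lambda$, and the coefficients in \eqref{EqF} satisfy
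\begin{equation}\label{EqFconv}
\big|F_y^{\lambda,\tau\sigma}-F_y^{\infty,\tau\sigma}\big|\le o(1)\,w(y).
\end{equation}

\smallskip
\textsf{\textbf{(ii)}} \emph{A pointwise bound.} Choose $\delta>0$ smaller than $\beta-\alpha$ and than all the numbers $-|\sigma|$, $\sigma\in\B$. Lemma \ref{LemEffective}\,\textsf{(a)} gives
$$\|c^\lambda_\sigma\|_\infty\lesssim\lambda^{-|\sigma|-\delta}.$$
For a branch $b$, the function $G=K\Pi^\lambda_zb-J^\lambda_zb$ has its spectrum in a ball of radius $O(\lambda)$. So $\partial_jG$ is $\lambda$ times the convolution of $G$ with a Schwartz kernel at scale $1/\lambda$. By \textsf{(S2)},
$$|G(z')|+\lambda^{-1}|\partial_jG(z')|\lesssim\big(\lambda^{-1}+|z'-z|\big)^{|b|+2}\,w(z'-z).$$
The same bound holds for the monomials $(\cdot-z)^{k_v}$, with exponent $|k_v|$. In the term of \eqref{EqSmoothRecentre} indexed by $\st$, these exponents add up to $|\tau|+2-n(\st)\alpha$. The coefficient of that term, together with its possible derivative, contributes at most $\lambda^{2-n(\st)\alpha-\delta}$. Therefore
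\begin{equation}\label{EqPointwise}
|\Pi^\lambda_z\tau(z')|\lesssim\lambda^{-|\tau|-\delta}\big(1+\lambda|z'-z|\big)^N .
\end{equation}

\smallskip
\textsf{\textbf{(iii)}} \emph{The bracket.} Let $u_j^\lambda$ and $u_j^\infty$ be the periodic functions \eqref{EqBracket} for the two models. If $2^{j+2}\le\lambda$ and $\lambda$ is large, then $\Delta_j\Pi^\lambda\sigma=\Delta_j(\Pi^\lambda\sigma)_0$. By \eqref{EqF}, \eqref{EqSlow} and \eqref{EqFconv},
$$\|u_j^\lambda-u_j^\infty\|_\infty=o(1),$$
uniformly over these $j$. If $2^{j+2}>\lambda$, then \eqref{EqPointwise} gives $\|u^\lambda_j\|_\infty\lesssim\lambda^{-|\tau|-\delta}$, while $\|u_j^\infty\|_\infty\lesssim1$. Since $|\tau|<0$,
$$\sup_j\,2^{j|\tau|}\|u_j^\lambda-u_j^\infty\|_\infty\lesssim o(1)+\lambda^{-\delta}+\lambda^{|\tau|}\longrightarrow0 .$$
So the brackets of $\tau$ converge in $\C^{|\tau|}$. This completes the induction, and Proposition \ref{PropParam} gives the convergence of the models.
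\end{Dem}

\appendix

\section{Paraproducts}\label{AppPara}

Let $\chi$ be a smooth even real function, equal to $1$ for $|q|\le1$ and to $0$ for $|q|\ge2$. For $j\in\Z$, let $S_j$ be the multiplier $\chi(2^{-j}\cdot q)$, with kernel $P_j$. Set $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$, and
$${\sf P}_fg=\sum_{j\ge0}(S_{j-3}f)\,\Delta_jg .$$
With this convention, ${\sf P}_1g=g$. The $j$-th term has its spectrum in
\begin{equation}\label{EqSpectrum}
\{2^{j-2}\le|q|\le2^{j+2}\}\ \text{ if }j\ge1,\qquad\{|q|\le4\}\ \text{ if }j=0 .
\end{equation}
The space $\C^\gamma$ consists of the real periodic distributions with $\|f\|_\gamma=\sup_j2^{j\gamma}\|\Delta_jf\|_\infty<\infty$. If periodic functions $u_j$ have the spectra \eqref{EqSpectrum}, then $\|\sum_ju_j\|_\gamma\lesssim\sup_j2^{j\gamma}\|u_j\|_\infty$.

For a model and $\sigma\in\B$, one has
\begin{equation}\label{EqLPModel}
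|\Delta_j\Pi_z\sigma(z')|\lesssim2^{-j|\sigma|}\big(1+2^j|z'-z|\big)^{|\sigma|+2}\,w(z'-z).
\end{equation}
To see this, cut the kernel of $\Delta_j$ into test functions at scale $2^{-j}$, centred at points $y$, with weights that decay rapidly in $2^j|y-z'|$. Re-expand $\Pi_z\sigma$ at $y$ by \textsf{(S1)}, and apply \eqref{EqModel}. Each term is bounded by $|y-z|^{|\sigma|-|\sigma'|}2^{-j|\sigma'|}w(y-z)$, with $-2<|\sigma'|\le|\sigma|$.

\begin{lem}\label{LemSum}
Let $-2<\gamma<0$. Assume that the functions $u_j$ have the spectra \eqref{EqSpectrum} and satisfy
$$|u_j(z')|\le2^{-j\gamma}(1+2^j|z'-z|)^{\gamma+2}\,w(z'-z).$$
Then $\big|\big\langle\sum_ju_j,\varphi_z^\ell\big\rangle\big|\lesssim\ell^\gamma$ for the test functions of \eqref{EqModel}.
\end{lem}

\begin{Dem}
The terms with $2^j\ell\le1$ are $O(2^{-j\gamma})$, and their sum is $O(\ell^\gamma)$. For the others, write $u_j=(\Delta^2-\partial_t^2)v_j$, where $v_j$ is $2^{-4j}$ times the convolution of $u_j$ with a Schwartz kernel at scale $2^{-j}$. Integration by parts bounds the $j$-th term by a multiple of $\ell^\gamma(2^j\ell)^{-2}$, which is summable.
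\end{Dem}

\section{Independence of the tree multipliers}\label{AppIndep}

We prove the spanning property in Proposition \ref{PropSpan}. Write $n=n_*$. For frequencies $q_1,\dots,q_n$ with zero sum and $S\subset\{1,\dots,n\}$, set $q_S=(\omega_S,p_S)=\sum_{r\in S}q_r$.

Let $\rho$ be a rooted tree with vertex set $\{1,\dots,n\}$. Let $D(v)$ be the set of descendants of $v$, including $v$, and let $\mathcal F_\rho=\{D(v):v\ne{\rm root}\}$. For $v\ne{\rm root}$, set
$$M_\rho=\prod_{S\in\mathcal F_\rho}\frac1{L(q_S)},\qquad
M_{\rho^{v,j}}=M_\rho\sum_{S\in\mathcal F_\rho,\ S\ni v}\frac{2i\,p_{S,j}}{L(q_S)} .$$

\begin{lem}\label{LemIndep}
Let $d\ge1$. The rational functions $M_\rho$ and $M_{\rho^{v,j}}$ on the space $\{\sum_rq_r=0\}$ are linearly independent.
\end{lem}

\begin{Dem}
Suppose that a linear combination vanishes, with coefficients $y_\rho$ and $y_{\rho^{v,j}}$. Fix $\rho$. The $n-1$ vectors $q_S$, $S\in\mathcal F_\rho$, form a system of linear coordinates on $\{\sum_rq_r=0\}$. For fixed real $p$, we use $\zeta_S=L(q_S)$, $S\in\mathcal F_\rho$, as coordinates for complex $\omega$.

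Let $S'\notin\mathcal F_\rho$ be a nonempty proper subset, and write $q_{S'}=\sum_{S\in\mathcal F_\rho}\epsilon_Sq_S$. The vector $\epsilon$ is neither zero nor a vector of the standard basis. At $\zeta=0$,
$$L(q_{S'})=\Big|\sum_S\epsilon_Sp_S\Big|^2-\sum_S\epsilon_S|p_S|^2 .$$
This polynomial in $p$ vanishes identically only if $\epsilon_S^2=\epsilon_S$ and $\epsilon_S\epsilon_{S''}=0$ for all $S\neq S''$, which is excluded. So for generic $p$, all the factors $1/L(q_{S'})$ with $S'\notin\mathcal F_\rho$ are holomorphic near $\zeta=0$.

The family $\mathcal F_\rho$ determines $\rho$ and has $n-1$ elements. For any other tree $\rho'$, some $S\in\mathcal F_\rho$ is therefore missing from $\mathcal F_{\rho'}$, and the multipliers of $\rho'$ have no pole in $\zeta_S$. In the Laurent expansion of the linear combination at $\zeta=0$, the terms in which all exponents are negative thus come from $\rho$ alone. Their sum is
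$$\Big(\prod_{S\in\mathcal F_\rho}\zeta_S^{-1}\Big)\Big(y_\rho+\sum_{S\in\mathcal F_\rho}\sum_j\frac{2i\,p_{S,j}}{\zeta_S}\sum_{v\in S}y_{\rho^{v,j}}\Big).$$
It vanishes for generic $p$. Hence $y_\rho=0$, and $\sum_{v\in S}y_{\rho^{v,j}}=0$ for all $S\in\mathcal F_\rho$ and all $j$. Starting from the leaves, we get $y_{\rho^{v,j}}=0$.
\end{Dem}

When $d=0$, all the polar hyperplanes pass through the origin. The resulting partial fraction identities are the shuffle relations.

\begin{Dem}[ of Proposition \ref{PropSpan}]
Suppose that $\sum_\tau y_\tau\av\eta_\tau=0$ for all profiles $\eta$. Fix labels $i_1,\dots,i_n$, and integer frequencies $q_1,\dots,q_n$ with zero sum such that $\omega_S\ne0$ and $p_S\ne0$ for every nonempty proper subset $S$. Let $({\bf e}_i)$ be the standard basis of $\R^m$. For $\mu\in\mathbb C^n$, set
$$\eta=\sum_{r=1}^n\big(\mu_re_{q_r}+\bar\mu_re_{-q_r}\big)\,{\bf e}_{i_r}.$$
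If $\kappa_*=0$, add to $\eta$ its reflection in $x$. Then $\av\eta_\tau$ is a polynomial in $(\mu,\bar\mu)$, and we compute the coefficient of $\mu_1\cdots\mu_n$.

For a nonempty proper subset $S$, the monomial $\prod_{r\in S}\mu_r$ carries the time frequency $\omega_S\ne0$. So it does not occur in any counterterm, since counterterms are means. Only the partition into single vertices contributes. The coefficient is therefore the sum of the multipliers $M_{\pi(\tau)}$, over the bijections $\pi$ from the vertices of $\tau$ to $\{1,\dots,n\}$ that respect the labels. If $\kappa_*=0$, this sum is multiplied by $2$. Indeed, the total space frequency vanishes only when all or none of the $q_r$ are reflected, and $M_\rho$ is even in $p$.

The frequencies considered are Zariski dense in $\{\sum_rq_r=0\}$, so we obtain a linear relation between the functions of Lemma \ref{LemIndep}. Each tree on $\{1,\dots,n\}$ of the current type, labelled by $(i_r)$, comes from exactly one $\tau$. Its coefficient in the relation is a positive multiple of $y_\tau$. As the labels are arbitrary, all the $y_\tau$ vanish.
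\end{Dem}

\end{document}
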